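\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.1cm,right=2.1cm,top=2.7cm,bottom=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\numberwithin{equation}{section}

\title[Sharp mass thresholds for nonlinear Dirac equations]{Sharp mass thresholds for normalized ground states of nonlinear Dirac equations on Euclidean spaces and periodic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
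In this paper, we determine the masses $\mu$ for which the nonlinear Dirac equation (NLDE)
\[
\D u-\omega u=\abs{u}^{p-2}u,\qquad \int\abs{u}^2\,dx=\mu,
\]
has a normalized ground state. First, on $\R^d$ with $d\geq2$ and for every $2<p<\frac{2d}{d-1}$, we prove that a ground state exists if and only if $\mu$ does not exceed a finite critical mass. Then, for $2<p\leq2+\frac2d$, we compute the critical mass in closed form and classify the ground states having this mass. For $d=3$ and $p=\frac83$ it equals $16\pi^2$. Finally, on every $\Z^d$-periodic metric graph, we prove that ground states exist for small masses if and only if $p<2+\frac4d$, and for large masses if and only if $d\leq2$ and $p\geq2+\frac4d$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $X$ is either $\R^d$ with $d\geq2$ and $2<p<\frac{2d}{d-1}$, or a $\Z^d$-periodic metric graph $\G$ with $d\geq1$ and $p>2$. The latter means that $\G$ is connected and locally finite, and that $\Z^d$ acts freely on it by length-preserving automorphisms with finitely many orbits of edges. We study the nonlinear Dirac equation (NLDE)
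\begin{equation}\label{eq1}
\D u-\omega u=\abs{u}^{p-2}u\quad\text{on }X,
\end{equation}
where $\D$ is the Dirac operator with mass parameter $m>0$ and the speed of light is $1$. A normalized solution of mass $\mu>0$ is a solution, for some $\omega\in\R$, with $\int_X\abs u^2\,dx=\mu$. Prescribing $\mu$ is equivalent to prescribing unit mass and putting the coupling constant $a=\mu^{(p-2)/2}$ in front of the nonlinearity.

For nonlinear Schr\"odinger equations (NLSE), the admissible masses of ground states are well understood. On $\R^d$, ground states exist for all masses when $2<p<2+\frac4d$, see \cite{Li}. On the square grid, Adami, Dovetta, Serra and Tilli \cite{ADST} found a dimensional crossover: all masses are admissible for $2<p<4$, while only large masses are admissible for $4\leq p<6$.

For (NLDE), the energy is unbounded from both sides on the mass sphere, and much less is known. Adapting the penalization method of Buffoni, Esteban and S\'er\'e \cite{BES}, Ding, Yu and Zhao \cite{DYZ} obtained normalized solutions in $\R^3$ for $2<p<\frac83$ with a small decaying coefficient. Coti Zelati and Nolasco \cite{CZN} treated autonomous nonlinearities with $2<p\leq\frac83$ and small coupling, by a minimax procedure on the mass sphere that was also used in \cite{No}. This procedure provides the notion of ground state. It was studied for large speed of light in \cite{CDGW,CDG}.

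On metric graphs, the fixed frequency problem was studied in \cite{BCT} and, in the periodic case, in \cite{YZ}. He and Ji \cite{HJ} started the study of normalized solutions, for nonlinearities localized on a compact core. They proved an alternative: either there is a normalized solution, or every frequency in $(-m,m)$ carries a solution whose mass is too small. For $2<p<4$ they excluded the second case when $a$ is small, and for every $a>0$ on a class of trees. Multiplicity for large speed of light was obtained in \cite{CG}.

These results raise the question whether the smallness of the mass is a limitation of the methods or a real obstruction and, in the second case, what the optimal bound is. We answer this question when the nonlinearity acts on the whole of $X$. The obstruction is real: the ground state can reach the lower edge $-m$ of the spectral gap with finite mass, and any additional mass is lost to the negative continuous spectrum.

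We now fix the setting. On $\R^d$, let $\D=\D_0+m\beta$ with $\D_0=-\imath\,\alpha\cdot\nabla$ and domain $H^1(\R^d,\mathbb C^N)$, where $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian matrices whose squares are the identity. On $\G$, let $\D_0=-\imath\sigma_1\frac d{dx}$, $\beta=\sigma_3$ and $\D=\D_0+m\beta$, with the Kirchhoff-type conditions of \cite{BCT}. Thus $\dom(\D)$ consists of the edgewise $H^1$ spinors $(u^1,u^2)^T$, with $u,u'\in L^2(\G)$, such that $u^1$ is continuous and the outgoing values of $u^2$ add up to zero at every vertex. In both cases $\D$ is self-adjoint and $\D^2=\D_0^2+m^2$.

Let $Y=\dom(\abs\D^{1/2})$, with norm $\norm u=\norm{\abs\D^{1/2}u}_2$. Let $Y=Y^+\oplus Y^-$ and $u=u^++u^-$ be the decomposition into positive and negative spectral subspaces. Solutions of \eqref{eq1} are the critical points in $Y$ of
\[
I_\omega(u):=\frac12\norm{u^+}^2-\frac12\norm{u^-}^2-\frac\omega2\norm u_2^2-\frac1p\norm u_p^p .
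\]
Following \cite{CZN}, for $w\in Y^+\setminus\{0\}$ we set
\[
\Sigma_\mu(w):=\{tw+v:\ t\geq0,\ v\in Y^-,\ \norm{tw+v}_2^2=\mu\},\qquad
e(\mu):=\inf_{w\in Y^+\setminus\{0\}}\ \sup_{\Sigma_\mu(w)}I_0 .
\]

\begin{definition}\label{def}
A spinor $u\in Y$ with $\norm u_2^2=\mu$ and $u^+\neq0$ is a ground state of mass $\mu$ if
\[
I_0(u)=\sup_{\Sigma_\mu(u^+)}I_0=e(\mu).
\]
\end{definition}

By Lemma \ref{leme} below, ground states solve \eqref{eq1} with $\omega\in[-m,m)$, and they have the least energy $I_0$ among all normalized solutions of mass $\mu$ with $\omega\geq-m$.

Put $q:=\frac p{p-2}$. On $\R^d$ we have $q>d$, and we set $k:=\frac{2m}{q-d}$. For a unit vector $\xi$ with $\beta\xi=\xi$, the spinor
\begin{equation}\label{eqU}
U_\xi(x):=(qk)^{\frac{q-1}2}\,\frac{(1+\imath k\,\alpha\cdot x)\,\xi}{(1+k^2\abs x^2)^{q/2}}
\end{equation}
satisfies $\abs{U_\xi}^{p-2}=qk(1+k^2\abs x^2)^{-1}$, and direct differentiation shows that it solves \eqref{eq1} with $\omega=-m$. Its mass and its action $I_{-m}(U_\xi)$ are
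\begin{equation}\label{eqmu0}
\mu_0:=\pi^{\frac d2}\,q^{q-1}\Big(\frac{2m}{q-d}\Big)^{q-1-d}\,\frac{\Gamma(q-1-\frac d2)}{\Gamma(q-1)},
\qquad
c_0:=\frac{q-1-\frac d2}{(q-1)(q-d)}\,m\mu_0 .
\end{equation}
These solutions are due to Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV}, who met them in the study of potentials with an eigenvalue at the bottom of the gap.

\begin{theorem}\label{th1}
Let $X=\R^d$, $d\geq2$ and $2<p<\frac{2d}{d-1}$. Then there exists $\mu^*\in[\mu_0,\infty)$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item a ground state of mass $\mu>0$ exists if and only if $\mu\leq\mu^*$;
\item for $\mu<\mu^*$, every ground state has $\omega\in(-m,m)$, and $e(\mu)<c_0-\frac m2\mu$;
\item for $\mu\geq\mu^*$, we have $e(\mu)=c_0-\frac m2\mu$.
\end{enumerate}
\end{theorem}

In the range of exponents considered in \cite{DYZ,CZN}, the critical mass is explicit.

\begin{theorem}\label{th2}
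Let $X=\R^d$, $d\geq2$ and $2<p\leq2+\frac2d$. Then $\mu^*=\mu_0$, and the ground states of mass $\mu^*$ are exactly the translates of the spinors \eqref{eqU}.
\end{theorem}

\begin{remark}\label{rem1}
For $d=3$ and $p=\frac83$, Theorem \ref{th2} gives $\mu^*=16\pi^2$ for every $m$. Equivalently, a ground state of unit mass exists if and only if the coupling constant satisfies $0<a\leq(4\pi)^{2/3}$. For $d=2$ and $p=3$ it gives $\mu^*=9\pi$.

Some restriction on $p$ is necessary in Theorem \ref{th2}. We shall see that $\mu^*>c_0/m$. By \eqref{eqmu0}, this forces $\mu^*>\mu_0$ when $d=3$ and $4-\frac2{\sqrt3}\leq p<3$.
\end{remark}

On periodic graphs there is an obstruction at each edge of the gap.

\begin{theorem}\label{th3}
Let $\G$ be any $\Z^d$-periodic metric graph and let $p>2$. Then there exist $\mu_*\in[0,\infty)$ and $\mu^*\in(0,\infty]$ such that ground states exist for $\mu_*<\mu<\mu^*$, and do not exist for $\mu<\mu_*$ or $\mu>\mu^*$. Moreover,
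\begin{enumerate}[label=\rm(\roman*)]
\item $\mu_*=0$ if and only if $p<2+\frac4d$. If $p\geq2+\frac4d$, there is no normalized solution at all with small mass and $\abs\omega\leq m$;
\item $\mu^*=\infty$ if and only if $d\leq2$ and $p\geq2+\frac4d$.
\end{enumerate}
\end{theorem}

\begin{remark}
In contrast with (NLSE), no periodic graph and no exponent admit ground states of all masses. For $d\leq2$ there is a single threshold, which is a maximal mass when $p<2+\frac4d$ and a minimal mass when $p\geq2+\frac4d$.

We do not decide the cases $\mu=\mu_*$ and $\mu=\mu^*$ on graphs, nor whether $\mu_*<\mu^*$ when $d\geq3$ and $p\geq2+\frac4d$. Also, our theorems do not exclude normalized solutions of mass $\mu>\mu^*$ with energy above $e(\mu)$.
\end{remark}

The first step of the proofs expresses $e(\mu)$ as a Legendre transform of the least action level $c(\omega)$, with no smallness assumption. For (NLSE), such a duality is due to Dovetta, Serra and Tilli \cite{DST}. For (NLDE) with large speed of light, action and energy ground states were compared in \cite{CDG}.

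The main difficulty is then to bound $c(\omega)$ sharply from below in the whole gap, although ground states on $\R^d$ are not known to be symmetric (see \cite{DGPV}). We overcome it by a scalar inequality for the modulus of an arbitrary solution (Lemma \ref{lemkey}). As in Hijazi's estimate \cite{Hi} and in the work of Frank and Loss \cite{FL}, it starts from the twistor decomposition of the gradient. Two virial identities control the terms produced by $m$, and the result fits the sharp inequality of Del Pino and Dolbeault \cite{DD}. On graphs, we use instead the fact that the lower component of a least action solution is a flow on $\G$.

The remaining sections are arranged as follows. In Section \ref{sect2}, we collect the inequalities we need and prove the duality formula. In Section \ref{sect3}, we establish the scalar inequality and prove Theorem \ref{th1}. Theorem \ref{th2} is proved in Section \ref{sect4}, and Theorem \ref{th3} in Section \ref{sect5}.

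\section{Preliminaries}\label{sect2}

We write $\langle\cdot,\cdot\rangle$ for the real $L^2$ pairing and its extension to $Y^*\times Y$, and $(\cdot,\cdot)$ for the pointwise Hermitian product. We set $p'=\frac p{p-1}$ and note that $\frac1q+\frac2p=1$. Positive constants denoted by $C$ may change from line to line.

\subsection{Embeddings and Gagliardo--Nirenberg inequalities}

Let $Q_j$, $j\in\Z^d$, be the unit cubes of $\R^d$. On $\G$, let $Q_j$ be the translates of a finite connected subgraph that contains an edge of every orbit and meets its translates by the generators of $\Z^d$. The space $Y$ is $H^{1/2}(\R^d)$, or embeds by interpolation into the $\ell^2$ sum of the spaces $H^{1/2}$ of the edges. Hence $Y$ embeds compactly into $L^p_{\rm loc}$, and
\begin{equation}\label{eqcoc}
\norm u_p^p\leq C\norm u^2\,\sup_j\norm u_{L^p(Q_j)}^{p-2}.
\end{equation}
By the usual bootstrap, solutions of \eqref{eq1} lie in $\dom(\D)\cap L^\infty$ and are continuous (edgewise on $\G$). See \cite{ES,BCT,DGPV}.

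In both settings, balls of radius $R\geq1$ have measure comparable to $R^d$. Fix $o\in X$ and a unit vector $\xi$ with $\beta\xi=\xi$, and let $\varphi_R:=(1-\operatorname{dist}(\cdot,o)/R)_+\,\xi$. Then
\begin{equation}\label{eqtent}
\langle\D\varphi_R,\varphi_R\rangle=m\norm{\varphi_R}_2^2,\qquad
\norm{\D_0\varphi_R}_2^2\leq CR^{d-2},\qquad \norm{\varphi_R}_r^r\asymp R^d\quad(r\geq1).
\end{equation}
In particular $m\in\sigma(\D)$. At the other edge of the gap, there is a sequence
\begin{equation}\label{eqweyl}
z_n\in Y^-,\qquad \norm{z_n}_2=1,\qquad\norm{z_n}^2\to m,\qquad\norm{z_n}_p\to0 .
\end{equation}
It suffices to project onto $Y^-$, and normalize, a sequence of unit vectors $\tilde z_n\in L^2$ with $\norm{(\D+m)\tilde z_n}_2+\norm{\tilde z_n}_p\to0$. On $\R^d$, take dilations of a smooth compactly supported spinor with $\beta\tilde z=-\tilde z$. On $\G$, take $\tilde z_n=(0,\sqrt{2/L_n}\sin(\pi x/L_n))^T$ along a simple path of length $L_n\to\infty$, with signs given by the orientations, and $\tilde z_n=0$ elsewhere. Note that $z_n\rightharpoonup0$ in $Y$.

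We shall use the following theorem of Del Pino and Dolbeault.

\begin{lemma}[{\cite[Theorem 1]{DD}}]\label{lemDD}
Let $d\geq2$ and $t>1$, with $t<\frac d{d-2}$ if $d\geq3$, and let $\vartheta=\frac{d(t-1)}{t(d+2-t(d-2))}$. Among nonzero functions $\phi\in L^{t+1}\cap L^{2t}(\R^d)$ with $\nabla\phi\in L^2$, the quotient
\[
\norm{\nabla\phi}_2^{\vartheta}\,\norm\phi_{t+1}^{1-\vartheta}\big/\norm\phi_{2t}
\]
is minimized exactly by the multiples of $(1+b^2\abs{x-x_0}^2)^{-1/(t-1)}$, where $b>0$ and $x_0\in\R^d$.
\end{lemma}

On graphs we need the following standard consequence of periodicity.

\begin{lemma}\label{lemiso}
Let $f\geq0$ be continuous on $\G$ and vanish at infinity. For $0<t<\max f$, let $a(t)=\abs{\{f>t\}}$ and $n(t)=\#\{f=t\}$. Then
\begin{equation}\label{eqiso}
n(t)\geq C^{-1}a(t)^{1-\frac1d}.
\end{equation}
Moreover, every continuous $f\in H^1(\G)$ satisfies
\begin{equation}\label{eqGN}
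\int_\G\abs f^{2+\frac4d}\,dx\leq C\norm f_2^{\frac4d}\norm{f'}_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $d=1$, \eqref{eqiso} follows from $n(t)\geq1$. Let $d\geq2$ and $E=\{f>t\}$. A cell $Q_j$ that meets both $E$ and its complement contains a point of $\{f=t\}$, so there are at most $Cn(t)$ such cells. Every neighbor of a cell contained in $E$ meets $E$. By the isoperimetric inequality of $\Z^d$, at most $Cn(t)^{d/(d-1)}$ cells are contained in $E$. This gives \eqref{eqiso}.

By \eqref{eqiso} and the coarea formula, the radially decreasing function on $\R^d$ that is equimeasurable with $\abs f$ has Dirichlet integral at most $C\norm{f'}_2^2$. Thus \eqref{eqGN} follows from its Euclidean version.
\end{proof}

\subsection{The least action level}

We use a dual formulation, equivalent to the Birman--Schwinger one of \cite{DGPV}. For $\abs\omega<m$, let $R_\omega=(\D-\omega)^{-1}:Y^*\to Y$, and define
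\[
S(\omega):=\sup_{F\in L^{p'}\setminus\{0\}}\frac{\langle F,R_\omega F\rangle}{\norm F_{p'}^2},\qquad c(\omega):=\frac1{2q}S(\omega)^{-q}.
\]
Every solution satisfies $I_\omega(u)=\frac1{2q}\norm u_p^p$. We call $u$ a least action solution if it solves \eqref{eq1} and $I_\omega(u)=c(\omega)$.

\begin{lemma}\label{lemc}
The function $c$ is positive, locally Lipschitz and strictly decreasing on $(-m,m)$, and $c(-m):=\lim_{\omega\to-m}c(\omega)$ is finite. Moreover,
\begin{enumerate}[label=\rm(\roman*)]
\item for every $\abs\omega<m$ there is a least action solution;
\item if $u$ is a least action solution at $\omega\in(-m,m)$, then $c$ is touched from above at $\omega$ by a smooth function with slope $-\frac12\norm u_2^2$. In particular, $c'(\omega)=-\frac12\norm u_2^2$ whenever $c'(\omega)$ exists;
\item $c(\omega)\leq C(m-\omega)^{q-\frac d2}$ for $\omega$ close to $m$.
\end{enumerate}
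\end{lemma}

\begin{proof}
We have $S(\omega)<\infty$ because $L^{p'}\subset Y^*$. The test function $F=(\D-\omega)\varphi_1$ gives $S(\omega)\geq C^{-1}(m-\omega)$. Since $\frac d{d\omega}\langle F,R_\omega F\rangle=\norm{R_\omega F}_2^2$, the function $S$ is nondecreasing and locally Lipschitz. Strict monotonicity will follow from (i) and (ii).

(i) By Ekeland's principle, there is a maximizing sequence with $\norm{F_n}_{p'}=1$ and
\[
R_\omega F_n-S(\omega)\abs{F_n}^{p'-2}F_n\to0\quad\text{in }L^p .
\]
The sequence $R_\omega F_n$ is bounded in $Y$ and does not tend to zero in $L^p$. By \eqref{eqcoc}, after translations and up to a subsequence, it converges weakly in $Y$ and strongly in $L^p_{\rm loc}$ to a nonzero limit. Hence $F_n\to F\neq0$ weakly in $L^{p'}$ and strongly in $L^{p'}_{\rm loc}$, and $R_\omega F=S(\omega)\abs F^{p'-2}F$. Therefore $S(\omega)\norm F_{p'}^{p'}\leq S(\omega)\norm F_{p'}^2$. As $p'<2$ and $\norm F_{p'}\leq1$, we get $\norm F_{p'}=1$. Then $u=S(\omega)^{-\frac{p-1}{p-2}}R_\omega F$ solves \eqref{eq1}, and $\norm u_p^p=S(\omega)^{-q}$.

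(ii) With $F=\abs u^{p-2}u$, take the function $\lambda\mapsto\frac1{2q}\big(\langle F,R_\lambda F\rangle/\norm F_{p'}^2\big)^{-q}$.

(iii) Take $F=\varphi_R$ with $R=(m-\omega)^{-1/2}$. Since $\beta F=F$ and $\D_0$ anticommutes with $\beta$, the Cauchy--Schwarz inequality gives
\[
\langle F,R_\omega F\rangle=(m+\omega)\langle F,(\D^2-\omega^2)^{-1}F\rangle\geq\frac{(m+\omega)\norm F_2^4}{\norm{\D_0F}_2^2+(m^2-\omega^2)\norm F_2^2}.
\]
By \eqref{eqtent}, $S(\omega)\geq C^{-1}R^{2-d/q}$, which is the claim.
\end{proof}

\begin{lemma}\label{lemdual}
Let $u\in Y\setminus\{0\}$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\omega\in[-m,m)$ and $I_\omega'(u)$ vanishes on $\R u+Y^-$, then $I_\omega(u)\geq c(\omega)$, and equality implies that $u$ solves \eqref{eq1}.
\item If $u$ solves \eqref{eq1} with $\omega\geq-m$, then $u^+\neq0$ and $u$ maximizes $I_\omega$ on $\R u+Y^-$.
\item If $u$ solves \eqref{eq1} with $\omega=-m$, then $c(-m+\eps)\leq I_{-m}(u)-\frac\eps2\norm u_2^2+o(\eps)$ as $\eps\to0^+$.
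\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=\abs u^{p-2}u$ and $M=\norm u_p^p$, so that $\norm F_{p'}^2=M^{1+1/q}$. In all three cases $\langle(\D-\omega)u,u\rangle=M$ and $I_\omega(u)=\frac M{2q}$.

(i) The element $r=F-(\D-\omega)u$ of $Y^*$ vanishes on $u$ and on $Y^-$. For small $\delta>0$ and $\lambda=\omega+\delta$, we have $F=(\D-\lambda)u+\delta u+r$. Hence
\[
\langle F,R_\lambda F\rangle=M+\delta\norm u_2^2+\langle r,R_\lambda r\rangle+2\delta\langle r,R_\lambda u^+\rangle+\delta^2\langle u,R_\lambda u\rangle .
\]
The norm of $R_\lambda$ on $L^2$ is $O(\delta^{-1})$, and $\D-\omega$ is positive definite on $Y^+$. So the right-hand side converges, as $\delta\to0$, to a number that is at least $M$, and larger than $M$ if $r\neq0$. Thus $c(\omega)\leq\frac M{2q}$, with strict inequality if $r\neq0$.

(ii) This is the inequality of Szulkin and Weth \cite{SW}. The form of $\D-\omega$ is nonpositive on $Y^-$, so $u^+\neq0$. Let $V=\abs u^{p-2}$ and $z=tu+v$ with $v\in Y^-$. By \eqref{eq1},
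\[
\langle(\D-\omega)z,z\rangle=\int_XV(\abs z^2-\abs v^2)\,dx+\langle(\D-\omega)v,v\rangle\leq\int_XV\abs z^2\,dx .
\]
Young's inequality gives $I_\omega(z)\leq\frac1{2q}\int_XV^q\,dx=I_\omega(u)$.

(iii) Let $z\in L^2\cap L^{p'}$, $\lambda=-m+\eps$ and $F_\eps=F-\eps z=(\D-\lambda)u+\eps(u-z)$. Since $R_\lambda\geq-\eps^{-1}$,
\[
\langle F_\eps,R_\lambda F_\eps\rangle\geq M-\eps\norm u_2^2+2\eps\langle u,u-z\rangle-\eps\norm{u-z}_2^2=M-\eps\norm z_2^2 .
\]
Also $\norm{F_\eps}_{p'}^2=M^{1+1/q}\big(1-2\eps\langle u,z\rangle/M+o(\eps)\big)$. It follows that
\[
c(\lambda)\leq\frac M{2q}-\frac\eps2\big(\norm u_2^2-\norm{u-z}_2^2\big)+o(\eps).
\]
We conclude by choosing $z$ arbitrarily close to $u$ in $L^2$.
\end{proof}

\subsection{The minimax level}

For $\omega\in[-m,m)$, define $E_\mu(\omega):=c(\omega)+\frac{\omega\mu}2$.

\begin{lemma}\label{leme}
For every $\mu>0$,
\begin{equation}\label{eqe}
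e(\mu)=\min\Big\{\frac{m\mu}2,\ \inf_{-m\leq\omega<m}E_\mu(\omega)\Big\}.
\end{equation}
Moreover,
\begin{enumerate}[label=\rm(\roman*)]
\item a normalized solution of mass $\mu$ with $\omega\geq-m$ satisfies $I_0(u)\geq e(\mu)$, with equality if and only if it is a ground state;
\item a ground state of mass $\mu$ is a least action solution for some $\omega\in[-m,m)$ with $E_\mu(\omega)=e(\mu)$;
\item if $\abs\omega<m$ and $E_\mu(\omega)=e(\mu)$, then every least action solution at $\omega$ is a ground state of mass $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\tilde e$ the right-hand side of \eqref{eqe}. On $\Sigma_\mu(w)$ we have $I_0\leq\mu\norm w^2/(2\norm w_2^2)$, so $e(\mu)\leq\frac{m\mu}2$ because $m\in\sigma(\D)$. If $u$ is a least action solution at $\omega\in(-m,m)$, then $I_0\leq E_\mu(\omega)$ on $\Sigma_\mu(u^+)$ by Lemma \ref{lemdual}(ii). Hence $e(\mu)\leq\tilde e$.

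Conversely, fix $w\in Y^+\setminus\{0\}$ and $\lambda\in(-m,m)$. On the set
\[
\{tw+v:\ t\geq0,\ v\in Y^-,\ \norm{tw+v}_2^2\leq\mu\},
\]
the functional $I_\lambda$ is weakly upper semicontinuous, tends to $-\infty$ as $\norm v\to\infty$, and takes positive values. So it has a maximum point $u$, with $t>0$. By the multiplier rule, $I'_\omega(u)$ vanishes on $\R u+Y^-$ for some $\omega\geq\lambda$ with $(\omega-\lambda)(\mu-\norm u_2^2)=0$. Therefore
\[
I_\lambda(u)+\frac{\lambda\mu}2=I_\omega(u)+\frac{\omega\mu}2\geq\tilde e .
\]
Here we used Lemma \ref{lemdual}(i) if $\omega<m$, and $I_\omega(u)=\frac1{2q}\norm u_p^p>0$ if $\omega\geq m$. With $z_n$ as in \eqref{eqweyl}, choose $s_n\in\R$ such that $u+s_nz_n\in\Sigma_\mu(w)$. Then $s_n^2\to\mu-\norm u_2^2$, and
\[
I_0(u+s_nz_n)\to I_0(u)-\frac m2(\mu-\norm u_2^2)\geq\tilde e-\frac{(\lambda+m)\mu}2 .
\]
Letting $\lambda\to-m$ proves \eqref{eqe}.

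Statement (i) follows from Lemma \ref{lemdual}(ii). In (iii), $\omega$ is an interior minimum point of $E_\mu$, so a least action solution has mass $\mu$ by Lemma \ref{lemc}(ii), and (i) applies.

To prove (ii), let $u$ be a ground state. By the multiplier rule, $I_\omega'(u)$ vanishes on $\R u+Y^-$ for some $\omega\in\R$. Since $\frac1{2q}\norm u_p^p+\frac{\omega\mu}2=e(\mu)\leq\frac{m\mu}2$, we have $\omega<m$. Comparing $u$ with $\sqrt{1-\tau}\,u+s_nz_n\in\Sigma_\mu(u^+)$ gives
\[
I_0(\sqrt{1-\tau}\,u)-\tfrac12\tau m\mu\leq I_0(u)\qquad(0<\tau<1).
\]
Differentiating at $\tau=0$, we find $\omega\geq-m$. Now $e(\mu)=I_\omega(u)+\frac{\omega\mu}2\geq E_\mu(\omega)\geq e(\mu)$, and Lemma \ref{lemdual}(i) finishes the proof.
\end{proof}

We can now define the two thresholds:
\begin{equation}\label{eqthr}
\mu_*:=\inf_{\abs\omega<m}\frac{2c(\omega)}{m-\omega}\in[0,\infty),\qquad
\mu^*:=\sup_{\abs\omega<m}\frac{2\,(c(-m)-c(\omega))}{m+\omega}\in(0,\infty].
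\end{equation}

\begin{corollary}\label{cor}
Ground states exist for $\mu_*<\mu<\mu^*$, and do not exist for $\mu<\mu_*$ or $\mu>\mu^*$. If $p<2+\frac4d$, then $\mu_*=0$.
\end{corollary}

\begin{proof}
If $\mu_*<\mu<\mu^*$, then $\inf E_\mu$ is smaller than both $\frac{m\mu}2$ and $E_\mu(-m)$. It is therefore attained in $(-m,m)$, and Lemma \ref{leme}(iii) applies.

If $\mu<\mu_*$, then $E_\mu>\frac{m\mu}2$ on $[-m,m)$, and Lemma \ref{leme}(ii) excludes ground states.

If $\mu>\mu^*$, then $E_\mu(\omega)>E_\mu(-m)$ for $\abs\omega<m$. A ground state would have frequency $-m$ and action $c(-m)$. Then Lemma \ref{lemdual}(iii) gives $\mu^*\geq\mu$, a contradiction.

Finally, $p<2+\frac4d$ means $q-\frac d2>1$, and Lemma \ref{lemc}(iii) gives $\mu_*=0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sect3}

In this section and the next one, $X=\R^d$. Set
\[
\kappa:=q-d>0,\qquad h:=q-\frac d2,\qquad \nu:=\frac{\kappa-1}{q-1}>-1,\qquad\gamma:=\frac{q-1}{h-1}=\frac2{1+\nu}>1 .
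\]
The scaling $u\mapsto\lambda^{(q-1)/2}u(\lambda\,\cdot)$ multiplies $m$ and $\omega$ by $\lambda$, masses by $\lambda^{q-1-d}$, and actions by $\lambda^{q-d}$. We may therefore assume that $2m=\kappa$. Then $k=1$ in \eqref{eqU}, and $\mu_0=2\gamma c_0$.

For a nontrivial solution $u$ with frequency $\omega\in[-m,m)$, we write
\[
\eps:=\omega+m\in[0,\kappa),\qquad V:=\abs u^{p-2},\qquad M_j:=\int_{\R^d}V^j\abs u^2\,dx\quad(j=0,1,2).
\]
Thus $M_0$ is the mass, and $M_1=2qI_\omega(u)$.

\begin{lemma}\label{lemkey}
Every such solution satisfies
\begin{equation}\label{eqkey}
\frac{q^2}{(q-1)^2}\int_{\R^d}\big|\nabla\abs u\big|^2dx\leq M_2+2\omega M_1-\frac{q\nu}{\kappa}\,(m^2-\omega^2)M_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u^1=\frac12(1+\beta)u$, $u^2=\frac12(1-\beta)u$, $B=V+\eps$ and $A=B-\kappa$. Equation \eqref{eq1} reads
\begin{equation}\label{eqsys}
\D_0u^2=Au^1,\qquad\D_0u^1=Bu^2 .
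\end{equation}
Put $\rho=\abs u^2$, and $s=\abs{u^1}^2/\rho$ where $\rho>0$.

{\bf Step 1.} Virial identities. Since $\D_0$ is symmetric, \eqref{eqsys} gives $\int A\abs{u^1}^2=\int B\abs{u^2}^2$. This can be written as
\begin{equation}\label{eqv1}
2\int Vs\rho=(\kappa-2\eps)\int s\rho+M_1+\eps M_0 .
\end{equation}
It also implies
\begin{equation}\label{eqv2}
\norm{\D_0u}_2^2=\int\big(A^2\abs{u^1}^2+B^2\abs{u^2}^2\big)=\int AB\rho=M_2+2\omega M_1-(m^2-\omega^2)M_0 .
\end{equation}
Let $K=\langle\D_0u,u\rangle$ and $L=\langle(m\beta-\omega)u,u\rangle=\kappa\int s\rho-\eps M_0$. Testing \eqref{eq1} with $u$ gives $K+L=M_1$. Testing it with $\chi(x/R)\,x\cdot\nabla u$, where $\chi$ is a cut-off function and $R\to\infty$, gives the Pohozaev identity $(d-1)K+dL=\frac{2d}pM_1$. Hence $L=\frac\kappa qM_1$, that is,
\begin{equation}\label{eqv3}
\int s\rho=\frac{M_1}q+\frac{\eps M_0}\kappa .
\end{equation}

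{\bf Step 2.} A Kato inequality. Let $\Pi_j=\partial_ju-\frac\imath d\alpha_j\D_0u$ and $\abs\Pi^2=\sum_j\abs{\Pi_j}^2$. Then $\sum_j\alpha_j\Pi_j=0$, so $\abs{\nabla u}^2=\abs\Pi^2+\frac1d\abs{\D_0u}^2$. Since $\norm{\nabla u}_2=\norm{\D_0u}_2$,
\begin{equation}\label{eqtw}
\int\abs\Pi^2=\frac{d-1}d\norm{\D_0u}_2^2 .
\end{equation}
The relation $\alpha_1\Pi_1=-\sum_{j\geq2}\alpha_j\Pi_j$ gives $\abs{\Pi_1}^2\leq\frac{d-1}d\abs\Pi^2$, and the same holds in every orthonormal frame. So the vectors with components $W_j=\Re(u,\Pi_j)$ and $J_j=\Re(u^2,\imath\alpha_ju^1)$ satisfy
\[
\abs W^2\leq\frac{d-1}d\,\rho\abs\Pi^2,\qquad\abs J^2\leq\abs{u^1}^2\abs{u^2}^2=s(1-s)\rho^2 .
\]
By \eqref{eqsys}, $\D_0u=Bu-\kappa u^1$. As $\Re(u,\imath\alpha_ju)=0$, we obtain
\[
\abs u\,\nabla\abs u=W-\frac\kappa dJ .
\]
The positive numbers $w_1=\frac{q(d-1)}{d(q-1)}$ and $w_2=\frac\kappa{d(q-1)}$ add up to $1$. By convexity, on $\{\rho>0\}$,
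\begin{equation}\label{eqconv}
\big|\nabla\abs u\big|^2\leq\frac{\abs W^2}{w_1\rho}+\frac{\kappa^2\abs J^2}{w_2d^2\rho}\leq\frac{q-1}q\abs\Pi^2+\frac{\kappa(q-1)}d\,s(1-s)\rho .
\end{equation}
Since $\nabla\abs u=0$ a.e.\ on $\{\rho=0\}$, integration and \eqref{eqtw} give
\begin{equation}\label{eqkato}
\frac d{q-1}\int\big|\nabla\abs u\big|^2\leq\frac{d-1}q\norm{\D_0u}_2^2+\kappa\int s(1-s)\rho .
\end{equation}

{\bf Step 3.} Elimination of $s$. Let $\sigma=\frac Vq+\frac\eps\kappa$. We use
\begin{equation}\label{eqsig}
s(1-s)\leq s-2s\sigma+\sigma^2 .
\end{equation}
By \eqref{eqv1}, the integral of the right-hand side against $\rho$ equals
\[
\frac dq\Big(1-\frac{2\eps}\kappa\Big)\int s\rho-\frac{M_1+\eps M_0}q+\frac{M_2}{q^2}+\frac{2\eps M_1}{q\kappa}+\frac{\eps^2M_0}{\kappa^2}.
\]
We insert \eqref{eqv3} and use $2\omega=2\eps-\kappa$ and $m^2-\omega^2=\eps(\kappa-\eps)$. This yields
\begin{equation}\label{eqs}
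\int s(1-s)\rho\leq\frac{M_2+2\omega M_1}{q^2}+\frac{d-\kappa}{q\kappa^2}\,(m^2-\omega^2)M_0 .
\end{equation}
By \eqref{eqv2} and \eqref{eqs}, the right-hand side of \eqref{eqkato} is at most
\[
\frac{d(q-1)}{q^2}(M_2+2\omega M_1)-\frac{d(\kappa-1)}{q\kappa}(m^2-\omega^2)M_0 .
\]
Multiplying by $\frac{q^2}{d(q-1)}$, we obtain \eqref{eqkey}.
\end{proof}

\begin{lemma}\label{lemstar}
Let $u$ be as above and $y=I_\omega(u)/c_0$. Then
\begin{equation}\label{eqstar}
\kappa\big(1-y^{1/\kappa}\big)\leq2\eps-\nu\Big(1-\frac\eps\kappa\Big)\frac{q\eps M_0}{M_1}.
\end{equation}
If equality holds, then $\omega=-m$ and $u$ is a translate of some $U_\xi$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemDD} to $\phi=\abs u$ with $t=\frac{q+1}{q-1}$, which is admissible since $q>d$. We have $\int\phi^{t+1}=M_1$ and $\int\phi^{2t}=M_2$, and $\abs{U_\xi}$ is an optimizer. For $U_\xi$ one computes
\[
M_1=2qc_0,\qquad M_2=hM_1,\qquad\frac{q^2}{(q-1)^2}\int\big|\nabla\abs{U_\xi}\big|^2=\frac d2M_1 .
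\]
Hence, with $\zeta=M_2/(hM_1)$, the lemma states that
\[
\frac{q^2}{(q-1)^2}\int\big|\nabla\abs u\big|^2\geq\frac d2\,M_1\,\zeta^{2h/d}y^{-2/d}.
\]
Together with \eqref{eqkey}, this gives
\[
\frac d2\,\zeta^{2h/d}y^{-2/d}\leq h\zeta+2\eps-\kappa-\nu\Big(1-\frac\eps\kappa\Big)\frac{q\eps M_0}{M_1}.
\]
Since $\frac d2+\kappa=h$, the arithmetic-geometric mean inequality gives $h\zeta\leq\frac d2\zeta^{2h/d}y^{-2/d}+\kappa y^{1/\kappa}$. This proves \eqref{eqstar}.

Suppose that equality holds. Then $\abs u$ is an optimizer in Lemma \ref{lemDD}. After a translation, $V=V(0)\theta$ with $\theta=(1+b^2\abs x^2)^{-1}$ for some $b>0$. Equality in \eqref{eqconv} and \eqref{eqsig} gives
\[
J=-\frac{\abs u\nabla\abs u}{q-1}=b^2\theta\rho\,x,\qquad\abs J=\abs{u^1}\abs{u^2},\qquad s=\frac Vq+\frac\eps\kappa .
\]
Thus $s(1-s)=b^4\abs x^2\theta^2$. Letting $\abs x\to\infty$ shows that $\eps=0$. Taking $x=0$ then shows that $V(0)=q$. So $s=\theta$, and hence $b=1$.

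Now $\abs{u^2}=\abs x\abs{u^1}$ and $x\cdot J=\abs x\abs{u^1}\abs{u^2}$. By the equality case of the Cauchy--Schwarz inequality, $u^2=\imath(\alpha\cdot x)u^1$. Using both equations in \eqref{eqsys}, we find
\[
(V-\kappa)u^1=\D_0u^2=du^1+2x\cdot\nabla u^1+V\abs x^2u^1 .
\]
This means that $x\cdot\nabla(\theta^{-q/2}u^1)=0$. Since $u$ is continuous at the origin, $u^1=\theta^{q/2}u^1(0)$. Therefore $u=U_\xi$ for some $\xi$.
\end{proof}

From now on, we write $y(\eps):=c(-m+\eps)/c_0$ for $0\leq\eps<\kappa$.

\begin{lemma}\label{lemslope}
We have $c(-m)=c_0$ and $\displaystyle\lim_{\omega\to-m}\frac{2(c_0-c(\omega))}{m+\omega}=\mu_0$.
\end{lemma}

\begin{proof}
We must show that $y(\eps)=1-\gamma\eps+o(\eps)$. The upper bound is Lemma \ref{lemdual}(iii) for $U_\xi$.

For the lower bound, let $Z=\kappa(1-y^{1/\kappa})$. At a.e.\ $\eps$, least action solutions satisfy $qM_0/M_1=-y'/y$, by Lemma \ref{lemc}(ii). So \eqref{eqstar} becomes
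\begin{equation}\label{eqZ}
Z+\nu\Big(1-\frac\eps\kappa\Big)y^{-1/\kappa}\,\eps Z'\leq2\eps\quad\text{for a.e. }\eps\in(0,\kappa).
\end{equation}
The function $Z$ is increasing and bounded, so $\eps Z'\to0$ along a sequence of points $\eps\to0$ where \eqref{eqZ} holds. Hence $Z(0)\leq0$, and with the upper bound we get $y(0)=1$.

Fix $\nu'\in(-1,\nu)$ with $\nu'\neq0$. Since $Z'\geq0$, \eqref{eqZ} gives $Z+\nu'\eps Z'\leq2\eps$ for a.e.\ small $\eps$. So $H=Z-\frac{2\eps}{1+\nu'}$ satisfies $H+\nu'\eps H'\leq0$. If $\nu'>0$, then $\eps^{1/\nu'}H$ is nonincreasing and tends to zero at the origin, whence $H\leq0$. If $\nu'<0$, it is nondecreasing, whence $H\leq C\eps^{1/\abs{\nu'}}=o(\eps)$. Letting $\nu'\to\nu$, we obtain $\limsup_{\eps\to0}Z/\eps\leq\gamma$. Since $Z\sim1-y$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $p<\frac{2d}{d-1}\leq2+\frac4d$, Lemma \ref{lemc}(iii) gives $c(\omega)=o(m-\omega)$ as $\omega\to m$, and $\mu_*=0$.

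Consider the continuous function $\Theta(\omega)=2(c_0-c(\omega))/(m+\omega)$ on $(-m,m)$. By Lemma \ref{lemslope}, its supremum is $\mu^*$, and it tends to $\mu_0$ as $\omega\to-m$. As $\omega\to m$, it tends to $c_0/m$. It is larger than $c_0/m$ near $m$, because $2mc(\omega)<c_0(m-\omega)$ there. Thus
\[
\mu_0\leq\mu^*<\infty,\qquad\mu^*>c_0/m .
\]
Statements (ii) and (iii) now follow from Lemma \ref{leme} and the identity $E_\mu(\omega)-E_\mu(-m)=\frac{m+\omega}2(\mu-\Theta(\omega))$.

By Corollary \ref{cor}, it remains to find a ground state of mass $\mu^*$. If $\mu^*=\mu_0$, then $I_0(U_\xi)=c_0-\frac m2\mu_0=e(\mu_0)$, and $U_\xi$ is a ground state by Lemma \ref{leme}(i). If $\mu^*>\mu_0$, then $\Theta$ attains its supremum at some $\omega\in(-m,m)$. There $E_{\mu^*}(\omega)=E_{\mu^*}(-m)=e(\mu^*)$, and Lemma \ref{leme}(iii) applies.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sect4}

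The assumption $p\leq2+\frac2d$ is equivalent to $\kappa\geq1$, that is, to $\nu\geq0$. We show that $c$ then lies above its tangent line at $-m$.

\begin{lemma}\label{lemtan}
If $\kappa\geq1$, then $c(\omega)>c_0-\frac{\mu_0}2(m+\omega)$ for all $\omega\in(-m,m)$.
\end{lemma}

\begin{proof}
Suppose that $y(\eps)+\gamma\eps\leq1$ somewhere in $(0,\kappa)$. This function equals $1$ at $\eps=0$ and tends to $\gamma\kappa>1$ as $\eps\to\kappa$. So it has a minimum point $\eps\in(0,\kappa)$, at which
\[
y\leq1-\gamma\eps\leq1-\frac\eps\kappa .
\]
By Lemma \ref{lemc}(ii), a least action solution at this frequency has mass $M_0=2\gamma c_0$. Hence $qM_0/M_1=\gamma/y$. Since $\nu\geq0$, the right-hand side of \eqref{eqstar} is at most $2\eps-\nu\gamma\eps=\gamma\eps$. Since $y^{1/\kappa}$ is a concave function of $y$, the left-hand side is at least $1-y\geq\gamma\eps$. Thus equality holds in \eqref{eqstar} with $\eps>0$, which contradicts Lemma \ref{lemstar}.
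\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Lemmas \ref{lemslope} and \ref{lemtan} give $\mu^*=\mu_0$. We have seen that the spinors $U_\xi$, and hence their translates, are then ground states.

Conversely, let $u$ be a ground state of mass $\mu_0$. By Lemma \ref{lemtan}, $-m$ is the only minimum point of $E_{\mu_0}$. By Lemma \ref{leme}(ii), $u$ has frequency $-m$ and action $c_0$. So equality holds in \eqref{eqstar}, and Lemma \ref{lemstar} identifies $u$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sect5}

Let $X=\G$, and let $\mu_*$ and $\mu^*$ be given by \eqref{eqthr}. Write $u=(f,\imath g)^T$, $V=\abs u^{p-2}$, $\eps=\omega+m$, $B=V+\eps$ and $A=B-2m$. Equation \eqref{eq1} becomes
\begin{equation}\label{eqfg}
f'=-Bg,\qquad g'=Af .
\end{equation}
By the vertex conditions,
\begin{equation}\label{eqAB}
\int_\G B\abs g^2\,dx=\int_\G A\abs f^2\,dx .
\end{equation}
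Moreover $\abs{(\abs u^2)'}\leq2m\abs u^2$ on each edge. Consequently,
\begin{equation}\label{eqhar}
\max_e\abs u\leq C\min_e\abs u\quad\text{for every edge }e,
\end{equation}
where $C$ depends only on $\G$ and $m$. In particular, $u$ vanishes at infinity.

If $u\neq0$ and $\omega\geq-m$, then $A$ is positive somewhere. Otherwise \eqref{eqAB} and $B\geq V$ would give $g=0$, and then $f$ would be constant. Therefore
\begin{equation}\label{eqlow}
\norm V_\infty>m-\omega .
\end{equation}

\begin{lemma}\label{lemsmall}
If $p\geq2+\frac4d$, there is no normalized solution with $\abs\omega\leq m$ and sufficiently small mass.
\end{lemma}

\begin{proof}
By \eqref{eqhar}, $\norm u_\infty^2\leq C\mu$. For small $\mu$, \eqref{eqlow} gives $\omega>0$, and so $m\leq B\leq3m$. By \eqref{eqAB} and $A\leq V$,
\[
m\norm g_2^2\leq\norm u_p^p\leq C\norm f_p^p+C\norm V_\infty\norm g_2^2 .
\]
The last term can be absorbed. Using \eqref{eqfg} and \eqref{eqGN}, we get
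\[
\norm{f'}_2^2\leq C\norm f_p^p\leq C\norm f_\infty^{p-2-\frac4d}\norm f_2^{\frac4d}\norm{f'}_2^2\leq C\mu^{\frac{p-2}2}\norm{f'}_2^2 .
\]
For small $\mu$ this forces $f=g=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lempos}
Let $\abs\omega<m$. Up to a constant phase, every least action solution has $f>0$ and $g$ real.
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$, consider on the continuous functions $\phi\in H^1(\G)$ the quadratic form
\[
\mathfrak q_\tau(\phi)=\int_\G\Big(\frac{\abs{\phi'}^2}{\eps+\tau V}+(m-\omega-\tau V)\abs\phi^2\Big)dx .
\]
The bottom of its spectrum is continuous in $\tau$ and positive at $\tau=0$. It is nonpositive at $\tau=1$, since $\mathfrak q_1(f)=0$ by \eqref{eqAB}. So it vanishes for some $\tau\in(0,1]$. As $V$ vanishes at infinity, the essential spectrum lies in $[m-\omega,\infty)$. Hence $0$ is a simple eigenvalue, with an eigenfunction $\phi>0$.

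The spinor $z=(\phi,-\imath\phi'/(\eps+\tau V))^T$ belongs to $\dom(\D)$ and satisfies $(\D-\omega)z=\tau Vz$. Testing $S(\omega)$ with $Vz$ and using H\"older's inequality, we obtain
\[
\tau^{-1}\int_\G V\abs z^2\,dx\leq S(\omega)\norm{Vz}_{p'}^2\leq S(\omega)\norm V_q\int_\G V\abs z^2\,dx .
\]
For a least action solution, $S(\omega)\norm V_q=1$. Thus $\tau=1$, and $f$ is a multiple of $\phi$.
\end{proof}

In the next three lemmas, $u$ is a solution such that
\begin{equation}\label{eqP}
-m\leq\omega\leq0,\qquad f>0,\qquad g\text{ is real},\qquad\norm u_p^p\leq2q\,c(-m),
\end{equation}
and the constants depend only on $\G$, $m$ and $p$. Let $\mathcal C$ be the union of the closed edges that meet $\{V\geq\frac m2\}$. By \eqref{eqhar} and \eqref{eqlow}, $\norm u_\infty\leq C$, and $\mathcal C$ is nonempty and has at most $C$ edges. Furthermore,
\[
A\geq-2m\ \text{ on }\G,\qquad A\leq-\frac m2\ \text{ outside }\mathcal C .
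\]

Let $f^*$ be the decreasing rearrangement of $f$ on $(0,\infty)$, and let $a(t)$, $n(t)$ be as in Lemma \ref{lemiso}. By Sard's theorem, for a.e.\ $t\in(0,\max f)$ the set $\{f=t\}$ is finite and contains no vertex and no critical point. Integrating $g'=Af$ over $\{f>t\}$, and noting that $g$ has the sign of $-f'$, we find
\begin{equation}\label{eqflux}
\Phi(t):=\sum_{f(x)=t}\abs{g(x)}=\int_{\{f>t\}}Af\,dx .
\end{equation}
We now use a level set argument in the spirit of Talenti \cite{Ta}.

\begin{lemma}\label{lemG}
We have $\norm f_1\leq C$. The decreasing function
\[
G(s):=\int_\G Af\,dx+2m\int_s^\infty f^*
\]
satisfies $0<G\leq C$ and $\Phi(t)\leq G(a(t))$. With $N(s)=s^{1-1/d}$, it also satisfies
\begin{equation}\label{eqG}
G''\leq C\,\frac G{N^2}\Big[\eps+\Big(\frac GN+\frac1s\Big)^{p-2}\Big]\quad\text{in the sense of distributions on }(1,\infty).
\end{equation}
\end{lemma}

\begin{proof}
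Since $\Phi\geq0$, \eqref{eqflux} gives $\frac m2\int_{\{f>t\}\setminus\mathcal C}f\leq\int_{\mathcal C}\abs Af\leq C$. Letting $t\to0$, we obtain $\norm f_1\leq C$ and $0\leq\int_\G Af\leq C$. Moreover,
\[
\Phi(t)=\int_\G Af\,dx-\int_{\{f\leq t\}}Af\,dx\leq G(a(t)).
\]

Let $\psi(s)$ denote the right-hand side of \eqref{eqG}, with a large constant $C$. At least half of the points of $\{f=t\}$ satisfy $\abs g\leq2\Phi(t)/n(t)$. At these points we estimate $\abs{f'}=B\abs g$ by means of \eqref{eqiso}, of $\Phi(t)\leq G(a(t))$ and of $t\leq\norm f_1/a(t)$. This gives
\[
-a'(t)\geq\sum_{f(x)=t}\frac1{\abs{f'(x)}}\geq\frac1{\psi(a(t))}\quad\text{for a.e. }t .
\]
Integrating, we get $f^*(s_1)-f^*(s_2)\leq\int_{s_1}^{s_2}\psi$ for $s_1<s_2$. Since $G'=-2mf^*$, this is \eqref{eqG}.
\end{proof}

\begin{lemma}\label{lembound}
If $p<2+\frac4d$ or $d\geq3$, then $\norm u_2\leq C$.
\end{lemma}

\begin{proof}
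We have $\norm f_2^2\leq\norm f_\infty\norm f_1\leq C$, so only $g$ has to be estimated.

{\bf Case 1.} $p<2+\frac4d$. We use a cut-off estimate of Keller--Osserman type. Let $r=\operatorname{dist}(\cdot,\mathcal C)$, so that $\abs{\{r\leq R\}}\leq CR^d$ for $R\geq1$. Take a Lipschitz function $0\leq\eta\leq1$ with $\abs{\eta'}\leq2/R$, equal to $1$ on $\{R\leq r\leq2R\}$ and supported in $\{R/2\leq r\leq4R\}$. By \eqref{eqfg},
\[
\int_\G\eta^{2q}\Big(\abs g^p+\frac m2f^2\Big)\leq\int_\G\eta^{2q}(Bg^2-Af^2)=2q\int_\G\eta^{2q-1}\eta'fg .
\]
The inequalities of Young and H\"older give
\[
\int_\G\eta^{2q}\abs g^p\leq\frac C{R^2}\int_\G\eta^{2q-2}g^2,\qquad
\int_\G\eta^{2q-2}g^2\leq CR^{\frac dq}\Big(\int_\G\eta^{2q}\abs g^p\Big)^{\frac2p}.
\]
Hence $\int_{\{R\leq r\leq2R\}}g^2\leq CR^{d-2(q-1)}$. The exponent is negative, so we may sum over $R=2^j$, $j\geq0$. The set $\{r\leq1\}$ contributes at most $C$.

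{\bf Case 2.} $d\geq3$. By \eqref{eqG}, $G''\leq C(\eps N^{-2}+N^{-p})$. As $2(1-\frac1d)>1$, integration from $s$ to $\infty$ gives
\[
f^*(s)\leq Cs\big(\eps N(s)^{-2}+N(s)^{-p}\big)\qquad(s\geq1).
\]
For $j\geq0$, let $\Omega_j=\{f^*(2^{j+1})<f\leq f^*(2^j)\}$ and $N_j=N(2^j)$. Then $\abs{\Omega_j}\leq2^{j+1}$. By the coarea formula and $\Phi\leq C$,
\[
\int_{\Omega_j}(\eps g^2+\abs g^p)\leq\int_{\Omega_j}\abs g\abs{f'}\leq Cf^*(2^j)\leq C2^jN_j^{-2}\big(\eps+N_j^{2-p}\big).
\]
Where $\abs g\geq1/N_j$, the first integrand is at least $(\eps+N_j^{2-p})g^2$. Therefore
\[
\int_{\Omega_j}g^2\leq C2^jN_j^{-2}=C2^{j(\frac2d-1)},
\]
which is summable. The remaining set $\{f>f^*(1)\}$ has measure at most $1$.
\end{proof}

\begin{lemma}\label{lemliou}
If $d\leq2$ and $p\geq2+\frac4d$, there is no solution $u\in Y$ satisfying \eqref{eqP} with $\omega=-m$.
\end{lemma}

\begin{proof}
Assume that there is one. We first estimate the flux through spheres, as in the recurrence criterion of Nash-Williams \cite{NW}. Let $\mathcal B_R$ be the ball of center $o$ and radius $R$. For a.e.\ large $R$, we have $\mathcal C\subset\mathcal B_R$ and
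\[
\sum_{\partial\mathcal B_R}\abs g\geq\int_{\mathcal B_R}Af\geq\int_\G Af+\frac m2\int_{\G\setminus\mathcal B_R}f\geq\frac14G(\abs{\mathcal B_R}).
\]
Integrating over the radii between $R$ and $2R$, and using the Cauchy--Schwarz inequality, we get
\[
R^{2-d}G(CR^d)^2\leq C\int_{\mathcal B_{2R}\setminus\mathcal B_R}g^2\,dx .
\]
Since $g\in L^2$, summation over dyadic $R$ shows that
\begin{equation}\label{eqNW}
\int_1^\infty s^{\frac2d-2}\,G(s)^2\,ds<\infty .
\end{equation}

Let $d=2$ and $p\geq4$. Then \eqref{eqG} with $\eps=0$ gives $G''\leq CG(G^2s^{-2}+s^{-3})$. As $G$ is decreasing and $G'(\infty)=0$, we deduce
\[
-\frac{G'}G\leq C\Big(\frac{G^2}s+\frac1{s^2}\Big).
\]
The right-hand side is integrable by \eqref{eqNW}. So $G$ has a positive limit at infinity, which contradicts \eqref{eqNW}.

Let $d=1$ and $p\geq6$. By \eqref{eqNW} and monotonicity, $sG(s)^2\to0$. Then \eqref{eqG} gives
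\[
G''\leq CG\,(G+s^{-1})^4\leq\tfrac5{16}\,s^{-2}G\quad\text{for large }s .
\]
The function $s^{-1/4}$ solves the corresponding equation, and both functions vanish at infinity. By the maximum principle, $G\geq\delta s^{-1/4}$ for large $s$ and some $\delta>0$. This again contradicts \eqref{eqNW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The first assertion is Corollary \ref{cor}, which also gives $\mu_*=0$ for $p<2+\frac4d$. If $p\geq2+\frac4d$, then Lemma \ref{lemsmall}, Corollary \ref{cor} and $\mu^*>0$ imply that $\mu_*>0$. This proves (i).

For $\omega\in(-m,0]$, let $u_\omega$ be a least action solution. By Lemma \ref{lempos}, we may assume that it satisfies \eqref{eqP}. By Lemma \ref{lemc},
\begin{equation}\label{eqint}
2\big(c(-m)-c(\omega)\big)=\int_{-m}^\omega\norm{u_\lambda}_2^2\,d\lambda .
\end{equation}
If $p<2+\frac4d$ or $d\geq3$, then Lemma \ref{lembound} and \eqref{eqint} give $\mu^*<\infty$.

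Finally, let $d\leq2$ and $p\geq2+\frac4d$, and suppose that $\mu^*<\infty$. By \eqref{eqint}, there are $\omega_n\to-m$ such that $u_{\omega_n}$ is bounded in $L^2$, and hence in $\dom(\D)$. By \eqref{eqlow}, after translations, $\max_{Q_0}\abs{u_{\omega_n}}^{p-2}\geq m$. A subsequence converges, uniformly on each edge, to a nontrivial solution $u\in\dom(\D)$ with $\omega=-m$. It has $f\geq0$, $g$ real and $\norm u_p^p\leq2q\,c(-m)$.

We check that $f>0$. At a zero of $f$, all outgoing derivatives of $f$ are nonnegative. By \eqref{eqfg} and $B\geq\abs g^{p-2}$, all outgoing values of $g$ are nonpositive. Their sum is zero, so they all vanish. By \eqref{eqhar}, $u$ vanishes on every edge containing this point, and by connectedness $u\equiv0$, which is false.

Thus $u$ satisfies \eqref{eqP} with $\omega=-m$, contradicting Lemma \ref{lemliou}. Hence $\mu^*=\infty$, and (ii) is proved.
\end{proof}

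\end{document}
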